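# Universal shape profiles of earthquake ruptures on a two-dimensional elastic fault

Claude

*Autonomous unpublished manuscript*

**The universal moment rate profiles of earthquakes have been obtained in mean field theory or by perturbing around it. We derive them without approximation for a planar fault with the physical $1/r^3$ stress transfer and a uniform stress drop. As the loading becomes soft, the joint law of the moment rate history and the duration converges to that of an excursion of Feller's diffusion. The mean field profiles are thus exact in this limit, but their amplitudes are not constants: the cutoff moment and duration obey $M_*\asymp T_*^2/(\ln T_*)^{1/3}$. The limit is symmetric under time reversal, so the elastic correlations of this model produce no lasting asymmetry.**

*Introduction:* The moments $M_0$ of earthquakes follow a power law, $n(M_0)\sim M_0^{-1-\beta}$. Since one exponent is a weak test of a theory, Mehta, Dahmen and Ben-Zion [1] turned to the moment rate $\dot m_0(t)$, averaged over events of given moment $M_0$ or given duration $T$. For the mean field version of the Ben-Zion and Rice model [2] these averages are

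$$\langle \dot m_0(t|M_0)\rangle=M_0^{1/2}f(t/M_0^{1/2}),\qquad f(x)=Axe^{-Bx^2/2},\tag{1}$$

$$\langle \dot m_0(t|T)\rangle=T\,g(t/T),\qquad g(x)=Ax(1-x).\tag{2}$$

Their data agreed with the exponents, but the profile at fixed duration leaned toward early times. They asked for corrections to mean field theory.

The mean field profiles have since been extended to a finite cutoff [4,5], and asymmetry has been obtained by adding retardation [5,6] or heavy-tailed branching [7]. A real fault is not of mean field type, however. It sits exactly at the upper critical dimension [3]. There the perturbative renormalization group predicts mean field behaviour with logarithmic factors [8], and below that dimension it gives a first correction to the shape [9].

The closest rigorous results concern the nearest-neighbour uniform spanning tree in four dimensions. They give the logarithmic correction for its paths [10], its limit on tori [11], its volume and radius tails [12], and recently its local scaling limit [13]. The limits in [11,13] do not control branches of small mass, which could determine a duration. Such control is known on tori of dimension at least five [14]. For $1/r^3$ couplings, the length of the corresponding paths has been studied numerically [15].

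Here we prove both profiles, and the full law behind them, for a fault with $1/r^3$ interactions. To our knowledge this has not been done before for an elastic interface at its critical dimension.

*The model:* The fault is an $N\times N$ array of cells with periodic boundaries, and $|x|$ denotes the maximum-norm distance. The couplings are symmetric, with $J(0)=0$ and

$$c_1|x|^{-3}\le J(x)\le C_1|x|^{-3}\quad(x\ne0),\qquad \sum_xJ(x)=1-q .\tag{3}$$

They may be anisotropic, and we take $c_1\le1/4$. The loading stiffness is $q$. We assume only $N\ge1/q$, which includes the choice $q=1/N$ of [1]. At load $w$ the stress on a cell with slip $u_x$ is

$$\tau_x=\sum_yJ(x-y)(u_y-u_x)+q(w-u_x).\tag{4}$$

Each cell has an arbitrary fixed failure threshold. In one time step, all cells at or above threshold slip by one unit. The load increases only between earthquakes, and there is no dynamic weakening. The initial slips are independent and uniform on $[0,1)$.

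This is the model of [2] with equal stress drops. It is also an Abelian avalanche model [16], or a pinned charge density wave [17]. After a transient, every cell slips once per *cycle* $w\to w+1$, as shown below.

The moment rate $\dot m_0(t)$ is the number of cells slipping at step $t=0,\dots,T-1$ of an event. Write $[\![F]\!]$ for the sum of $F$ over the events of a cycle, divided by $N^2$ and averaged over initial slips. Then $[\![M_0]\!]=1$. We define the cutoff scales by

$$M_*=[\![M_0^2]\!],\qquad T_*=\Big[\!\!\Big[\sum_t(t+1)\,\dot m_0(t)\Big]\!\!\Big].\tag{5}$$

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when this holds in both directions. Constants may depend on $c_1$, $C_1$, fixed test functions and the order $k$ of a moment. The $L^k$ norm is $\|\cdot\|_k$.

*Universal Mean Moment Rate Time Profiles:* Let $\mathbf N$ be the excursion measure of Feller's diffusion $dZ=-Z\,dt+\sqrt Z\,dB$, with duration $\zeta$ and area $m=\int Z_t\,dt$ [18]. It is normalized so that $v(t)=\mathbf N[1-\exp(-\int f(t+t')Z_{t'}\,dt')]$ solves

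$$v(t)=\int_0^\infty e^{-t'}\big[f(t+t')-\tfrac12v(t+t')^2\big]\,dt'.\tag{6}$$

We record an earthquake by the measure $\mu=M_*^{-1}\sum_t\dot m_0(t)\,\delta_{t/T_*}$, of total mass $|\mu|=M_0/M_*$. Measures are compared in the bounded-Lipschitz metric.

**Theorem.** *As $q\to0$, uniformly in $N\ge 1/q$ and in couplings obeying (3),*

$$M_*\asymp\frac{q^{-2}}{\ln(1/q)},\qquad T_*\asymp\frac{q^{-1}}{[\ln(1/q)]^{1/3}},\tag{7}$$

$$M_*\,[\![\Phi(\mu,T/T_*)]\!]\longrightarrow \mathbf N\big[\Phi(Z_t\,dt,\zeta)\big].\tag{8}$$

*Here $\Phi$ is any bounded Lipschitz function that vanishes when both $|\mu|$ and its second argument are below some $\delta_0>0$.*

In particular, the mean profiles are

$$\langle\dot m_0(t|M_0)\rangle\simeq\frac{M_*}{T_*^2}\;t\,\exp\Big(-\frac{M_*}{T_*^2}\,\frac{t^2}{2M_0}\Big),\tag{9}$$

$$\langle\dot m_0(t|T)\rangle\simeq\frac{2M_*}{T_*}\;\frac{\sinh(t/2T_*)\,\sinh((T-t)/2T_*)}{\sinh(T/2T_*)} .\tag{10}$$

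The sign $\simeq$ means convergence in the units $M_*,T_*$, after averaging over any fixed bin of $M_0/M_*$ or $T/T_*$ and integrating against a bounded continuous function of $t/T_*$. Equation (9) is Eq. (1), and Eq. (10) reduces to Eq. (2) for small $T/T_*$. The three free constants of [1] become a single quantity, which vanishes logarithmically:

$$A=B=M_*/T_*^2\asymp(\ln T_*)^{-1/3}.\tag{11}$$

The following sections prove these statements.

*Earthquakes as Trees:* We first adapt the burning construction of [19,16]. Let $g_x>0$ be the gap between threshold and stress at the start of a cycle. A slip raises the cell's own gap by 1 and lowers the others by $J$.

No cell slips twice in a cycle, since the first one to do so would have gap at least $g_x+1-q-\sum J=g_x>0$. Each cell that fails to slip lowers $\sum_xg_x$ by $q$ over the cycle, so this happens only finitely often. The gaps therefore end up in the set $\mathcal R$ of vectors for which every cell slips once per cycle, and then the cycle repeats.

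For $g\in\mathcal R$, call the hypocenter of each event a root. A root has $g_x=qw+\sum_yJ(x-y)$, where $w\in(0,1]$ is the load at its event and $y$ runs over cells of earlier events. If $x$ slips at step $t\ge1$, then $g_x$ lies in an interval of length $\sum_yJ(x-y)$, with $y$ running over the cells of step $t-1$. Divide this interval into pieces of length $J(x-y)$, and take as the parent of $x$ the cell whose piece contains $g_x$.

Conversely, a rooted spanning forest, a load for each tree and a position in each piece determine $g$. The Jacobian is $q$ per root. A given forest therefore occupies the volume

$$q^{\#\text{roots}}\prod_{\text{edges }xy}J(x-y).\tag{12}$$

By the matrix-tree theorem these volumes add up to $\det(I-J)$. This is also the volume of the torus of gap vectors modulo the lattice $(I-J)\mathbb Z^{N^2}$. Cycles preserve the class of $g$ in this torus, and every class meets $\mathcal R$, so almost every class meets it exactly once. Our initial slips make the class uniform, hence $g$ is uniform on $\mathcal R$.

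Thus **the earthquakes of a cycle are the trees of a forest with law proportional to (12), and $\dot m_0(t)$ counts the cells at depth $t$.** If $\gamma$ is the path from the cell 0 to its root and $d$ is its length, then $T_*=E(d+1)$, and $M_*$ is the mean size of the tree containing 0.

We need other parameters as well. Call $(J,s)$ *admissible* if (3) holds with $s$ in place of $q$, where $s\ge1/N$ is small. The constant $c_1$ may be halved a bounded number of times. Put

$$L=\ln(1/s),\qquad M_s=s^{-2}/L .$$

The associated walk steps by $x$ with probability $J(x)$ and is killed with probability $s$. We write it as $X[0,\xi]$, where $X$ is never killed and $\xi$ is an independent lifetime with $P(\xi\ge n)=(1-s)^n$. Its Green function is $G=(I-J)^{-1}$.

Wilson's algorithm [20] gives each cell an independent stack of arrows, each a step or a stop with these probabilities. Removing cycles of top arrows, in any order, leaves the forest (12), and $\gamma$ is the loop erasure of the walk. Given paths with union $B$, the remainder is the forest *wired* at $B$, in which the arrows of $B$ are stops. Further paths are loop-erased walks stopped on $B$. A cell is *attached* to $B'\subset B$ if its path ends in $B'$, and $\sigma_B$ denotes the number of cells attached to $B$.

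We use two further devices.

- **Monotonicity.** Suppose that some arrows are turned into stops. Any cycle removable afterwards was removable before. So a path that still reaches a given wired set is also a path of the original forest.
- **Marks.** Let $\pi_r$ be uniform on $\{0<|x|\le r\}$. For small $\kappa>s$ and $r=\lfloor c_1/\kappa\rfloor$, the kernel $J'=J-(\kappa-s)\pi_r$ is at least $J/2$. We *mark* the arrows drawn from the subtracted part. Treating them as stops gives the admissible pair $(J',\kappa)$.

For $a\in B$ let $e_B(a)=P_a(X[1,\xi]\cap B=\emptyset)$, and let $\mathrm{Cap}(B)=\sum_ae_B(a)$. Capacity is increasing and subadditive. Time reversal gives

$$\sum_xP_x(\text{the killed walk first meets }B\text{ at }a)=e_B(a)/s .\tag{13}$$

*Random Walk Estimates:* The lower bound in (3) implies $1-|\hat J(k)|/(1-s)\gtrsim|k|$ for the Fourier transform. Fourier inversion then gives the first of the bounds

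$$\sup_xP(X_n=x)\lesssim(n+1)^{-2}+N^{-2},\tag{14}$$

$$P\big(\max_{i\le n}|X_i|>R\big)\lesssim n/R,\tag{15}$$

$$\sum_{n\le\ell}P(X_n=x)\gtrsim(1+|x|)^{-1}\qquad(|x|\le\ell).\tag{16}$$

For (15), discard the steps longer than $R$ and apply Kolmogorov's inequality to the rest, whose variance is $O(R)$ per step. For (16), count paths that spend at most $c|x|$ steps within $|x|/3$ of 0, jump once, and spend at most $c|x|$ steps within $|x|/3$ of $x$. By (15) and reversal their weight is $\gtrsim|x|^2|x|^{-3}$.

Equation (14) implies $G(0)\lesssim1$ and $\sum_xG(x)^2\lesssim L$.

Fix a large $\ell$. Call a time $i$ *exposed* if the sum of $(1+|X_{i+n}-X_i|)^{-1}$, over those $n\le\ell$ with $|X_{i+n}-X_i|\le\ell$, is less than $c\ln\ell$. This event is independent of $X_i$. For small $c$ its probability is $O(\ell^{-c'})$ with $c'>0$, for the following reason.

Cut the steps after $i$ into blocks of lengths $2^j$, $0\le j\le\frac12\log_2\ell$. Let $2^j\omega_j$ be the largest displacement within block $j$. Say that $j$ *spoils* $j'\ge j$ if $\omega_j>b\,2^{(j'-j)/2}$. Throughout an unspoiled block $j'$ the walk is within $4b\,2^{j'}$ of $X_i$, so this block adds at least $1/5b$ to the sum. The numbers $n_j$ of blocks spoiled by the various $j$ are independent, and (15) gives $P(n_j\ge k)\lesssim2^{-k/2}/b$. For large $b$ we get $Ee^{n_j/4}\le e^{1/16}$. By Chernoff's bound, half of the blocks are unspoiled except with probability $O(\ell^{-c'})$.

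Now let $X'$ be an independent walk, with any admissible kernel and any starting law. Put $V(x)=\sum_{t\le n'+\ell}P(X'_t=x)$. Then

$$P\big(X'[0,n']\text{ meets }X[0,n]\,\big|\,X\big)\le\frac{C}{\ln\ell}\sum_{i\le n+\ell}V(X_i)+\sum_{i\le n,\ i\text{ exposed}}V(X_i).\tag{17}$$

Indeed, once $X'$ hits some $X_i$ with $i$ not exposed, (16) gives it an expected $\gtrsim\ln\ell$ intersections within $\ell$ more steps. Exposed times are handled by a union bound.

Define $\Psi(B)=\mathrm{Cap}(B)+|B|/L$, for the admissible pair $(J,s)$ that governs $X'$. Take $\ell=\lceil1/s\rceil$, let $n'$ be the lifetime of $X'$, and sum (17) over its starting point. With (13) this yields

$$\Psi(X[0,n])\lesssim\frac{n+1/s}{L}+\mathcal E_n,\qquad E\,\mathcal E_n^k\lesssim(n+1)^ks^{c'},\tag{18}$$

where $\mathcal E_n$ is the number of exposed times up to $n$. In particular $\|\Psi(X[0,\xi])\|_k\lesssim1/(sL)$.

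*The Cutoff Moment:* We show that, for every admissible pair, the size $\sigma_\gamma$ of the tree containing 0 satisfies

$$\|\sigma_\gamma\|_k\lesssim M_s,\qquad E\sigma_\gamma\asymp M_s .\tag{19}$$

Let $W$ be the range of the killed walk up to its first visit to a set $B$. By reversal,

$$\sum_xE_x\big[\Psi(W)^k;\ \text{hit }B\big]=\sum_{a\in B}\sum_n(1-s)^nE_a\big[\Psi(X[0,n])^k;\ X[1,n]\cap B=\emptyset\big]\lesssim\frac{\Psi(B)}{s\,(sL)^k}.\tag{20}$$

To obtain the inequality, insert (18). Its first term increases with $n$, while the avoidance probability decreases. By Chebyshev's association inequality this term contributes $\lesssim\mathrm{Cap}(B)s^{-1}(sL)^{-k}$. For the second term we drop the avoidance condition and get $\lesssim|B|s^{c'-k-1}$, which is also small enough.

If a cell attaches to $B$ by a branch $\eta\subset W$, the conditional law of $\sigma_B$ is that of $\sigma_{B\cup\eta}$. Hence $E\sigma_B^k=\sum_xE_x[E\sigma_{B\cup\eta}^{k-1};\text{ hit }B]$. Induction with (20) gives

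$$\|\sigma_B\|_k\lesssim\Psi(B)/s+M_s .\tag{21}$$

Taking $B=\gamma$ proves the upper bounds in (19).

For the lower bound we use an argument of Lyons, Peres and Schramm [21]. Let $I_y$ count the pairs $(i,j)$ with $X_i=X'_j$, for independent killed walks from 0 and $y$. Then

$$\sum_yEI_y=s^{-2},\qquad\sum_yEI_y^2\le4s^{-2}\sum_xG(x)^2\lesssim s^{-2}L .$$

Given an intersection $(i,j)$, the two continuations are exchangeable. So with probability at least $1/2$, the continuation of $X'$ meets the loop erasure of $X[0,i]$ at a point no later along it than any point met by the continuation of $X$. That point survives in $\gamma$. Applying the Cauchy–Schwarz inequality to the number of such pairs gives $E\sigma_\gamma=\sum_yP(X'\text{ meets }\gamma)\gtrsim s^{-2}/L$.

*The Cutoff Duration:* We next show that

$$\|d+1\|_k\lesssim s^{-1}L^{-1/3},\qquad E(d+1)\asymp s^{-1}L^{-1/3}.\tag{22}$$

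Together with (19) this proves (7). The link with the third moment of an escape probability goes back to Lawler [10], and the capacity decomposition below is used in [12].

For a self-avoiding path $\eta$ from 0, let $J(\eta)$ be the product of its couplings and $Y(\eta)$ the value of $e_\eta$ at its tip. The standard formulas for loop-erased walks [22] are

$$P(\gamma=\eta)=s\,J(\eta)\det G|_\eta,\qquad P(\gamma\text{ begins with }\eta)=Y(\eta)\,J(\eta)\det G|_\eta .\tag{23}$$

So $\gamma$ is reversible up to translation. Given its first $i$ steps, it ends there with probability $s/Y_i$, where $Y_i=Y(\gamma[0,i])$. The accumulated hazard $\Theta=\sum_{i\le d}s/Y_i$ has conditional mean remainder at most 1 at every step, and therefore $E\Theta^k\le k!$.

By (13) and a last-exit decomposition, adding a cell $x$ to $B$ raises the capacity by $e_{B\cup x}(x)^2G_{B^c}(x,x)$. Here $G_{B^c}$ is the Green function of the walk killed on $B$, and $1\le G_{B^c}(x,x)\lesssim1$. Hence $\mathrm{Cap}(\gamma)\asymp\sum_iY_i^2$. For any set of $h$ indices, Hölder's inequality gives

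$$h^3\le\Big(\sum Y_i^2\Big)\,(\Theta/s)^2,\tag{24}$$

where the sum runs over those indices. Using all indices proves the first part of (22).

Put $a_k=E\,Y(\gamma)^k$. By (23), (13) and (19),

$$E(d+1)=a_1/s,\qquad a_3\asymp s\,E\,\mathrm{Cap}(\gamma)\asymp1/L .$$

It remains to prove $a_1^3\asymp a_3$. By reversibility, $a_k$ is the probability that $k$ independent killed walks from 0 never return to $\gamma$.

**Scales.** Let $U$ be a large constant. Choose $u_0<\dots<u_n=L$ with $\sqrt{u_{j+1}}=\sqrt{u_j}+1$ and $\sqrt U\le\sqrt{u_0}<\sqrt U+1$. Put

$$s_j=e^{-u_j},\qquad r_j=\lfloor c_1/s_j\rfloor,\qquad J_n=J,\qquad J_j=J_{j+1}-(s_j-s_{j+1})\pi_{r_j}.$$

The radii grow at least geometrically, so all the pairs $(J_j,s_j)$ are admissible with lower constant $c_1/2$. Let $a_k^{(j)}$ refer to this pair, and abbreviate $u=u_j$, $r=r_j$.

A killed walk of type $j+1$ begins with a walk of type $j$, its *past*. Except with probability $e^{-2\sqrt u}$, it continues with a $\pi_r$ step and a fresh walk of type $j+1$, its *future*. Take $k+1$ such walks, with $k=1$ or 3, and let walk 0 generate $\gamma$.

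**Futures rarely meet pasts.** Call the pasts *regular* if each ends within $ru^4$ of 0 and has type-$j$ capacity at most $ru^{-7/8}$. By (15) and (18) this fails with probability $O(u^{-3})$. That is negligible compared with $a_k^{(j)}\ge a_3^{(j)}\gtrsim1/u$.

By (14), a future visits any given cell $O(1/r)$ times on average. The type-$(j+1)$ capacity is at most the type-$j$ capacity. A last-exit decomposition therefore shows that, given regular pasts, some future meets some past with probability $O(u^{-7/8})$.

If no future meets a past, $\gamma$ is the loop erasure of past 0 followed by that of future 0. The escape event then splits into one condition on the pasts and one on the futures.

**Futures meeting each other.** Let $H$ be the conditional probability, given future 0, that another future meets its loop erasure. Lifetimes exceed $n_*=\lceil3\ln u/s_{j+1}\rceil$ with probability at most $u^{-3}$, so we apply (17) with $n=n'=n_*$ and $\ell=r$. For every starting point of $X$, (14) gives

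$$E\sum_{i\le n_*+r}V(X_i)\lesssim\sum_{i,t\le n_*+r}\big[(r+i+t)^{-2}+N^{-2}\big]\lesssim\sqrt u .$$

By the Markov property the second moment of this sum is $O(u)$. The exposed term in (17) has mean $O(r^{-c'}\sqrt u)$. Hence $EH\lesssim u^{-1/2}$ and $EH^2\lesssim u^{-1}$. In particular, two futures both meet future 0 with probability $O(1/u)$.

The mean $EH=h(z)$ depends on the offset $z$ between the ends of the two pasts, where $|z|\le2ru^4$. This dependence is weak. Put $\rho=ru^5$. The kernel $J_{j+1}$ contains a component $(c/\rho)\pi_\rho$. Run two copies of the future, offset by $z$, with equal steps until they first use this component. At that step they can be made to coincide with probability $1-O(|z|/\rho)=1-O(1/u)$. Except with probability $1/u$, the step occurs, or both copies are killed, within time $C\rho\ln u$. By (17) and the same double sum, either copy meets future 0 before that time with probability $O(\ln u/u)$. So $h(z)=h_j+O(\ln u/u)$, where $h_j=h(0)\lesssim u^{-1/2}$.

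**Iteration.** Inclusion–exclusion now gives

$$a_k^{(j+1)}=a_k^{(j)}\big[1-k\,h_j+O(u_j^{-7/8})\big],\qquad k=1,3 .\tag{25}$$

Both $\sum u_j^{-7/8}$ and $\sum h_j^2$ are bounded, and $a_k^{(0)}\asymp1$. Thus $a_k\asymp\exp(-k\sum h_j)$, so $a_1^3\asymp a_3$, and (22) follows.

*Convergence of the Moment Rate:* Return to $s=q$. For bounded Lipschitz functions $f_1,\dots,f_k$ we compute the limit of

$$\mathcal M=M_*\Big[\!\!\Big[\prod_i\mu(f_i)\Big]\!\!\Big]=N^{-2}M_*^{1-k}\,E\sum_{x_1,\dots,x_k\text{ in one tree}}\ \prod_if_i\big(d(x_i)/T_*\big),$$

where $d(x)$ is the depth of $x$. We remove part of the long-range coupling and then restore it, in the spirit of the treatment of long-range percolation in [23].

Fix $K\ge2$ and mark arrows with $\kappa=Kq$. First remove only the cycles of unmarked arrows. This leaves the forest of $(J',\kappa)$, whose trees we call *patches*. Independently, the root of each patch carries a true stop with probability $1/K$, and otherwise a marked arrow with law $\pi_r$.

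A cell is *settled* if its arrows lead to a true stop. Its path is then final, and we let $n(x)$ be the number of marked arrows on it. Let $\beta_j=Eb^{j-1}$, where $b$ is the size of the patch containing 0. By (19), $\beta_j\asymp(M_*/K^2)^{j-1}$ for small $q$, with constants independent of $K$.

**Patches are asymptotically independent.** The patches on the paths of settled cells $x_1,\dots,x_k$ of one tree form a rooted *diagram* $\Gamma$. Its nodes are labelled by the indices $i$ that they contain, and every leaf has a label. The *special cells* of a node $v$ are its labelled cells and the heads of the marked arrows from its children. Let $j_v\ge1$ be their number. We claim that the expected number of $k$-tuples with diagram $\Gamma$, divided by $N^2$, is at most

$$w(\Gamma)=K^{-1}(1-K^{-1})^{|\Gamma|-1}\prod_v\beta_{j_v},\tag{26}$$

and that its ratio to $w(\Gamma)$ tends to 1 as $q\to0$.

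Order the nodes. For each node, run Wilson's algorithm for $(J',\kappa)$ from its special cells, on its own independent stacks, and let $W_v$ be the set visited. This agrees with the algorithm for the actual patches until a run touches the tree of an earlier node. The diagram is therefore realized exactly when each run produces one tree, no run touches an earlier tree, and the roots carry the required arrows.

If we drop the second condition, translation invariance gives exactly (26). Under the resulting measure, normalized to one, the runs are independent up to translations. Each edge of $\Gamma$ contributes an independent $\pi_r$ displacement. Given the runs up to translation, $W_v$ and $W_{v'}$ thus meet with probability at most $|W_v-W_{v'}|/4r^2$, where $W_v-W_{v'}$ is the set of differences.

Let $W(z)$ be the range of the walk from $z$ when it is run first on the stacks of node $v$. Removing a cycle from the stacks can only delete a loop from this walk. Hence $W_v\subset\bigcup_zW(z)$, the union being over the special cells. The law of $W(z)-z$ has density $E[b^{j_v-1}|W]/\beta_{j_v}$ with respect to the law of an ordinary killed range $W$. By (19) this density is bounded in $L^2$. For two independent ordinary ranges, (13) and (18) give

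$$E|W-W'|=E\,\mathrm{Cap}(W)/\kappa\lesssim r^2/\ln(1/q).$$

By the Cauchy–Schwarz inequality, the dropped condition fails with probability $O([\ln(1/q)]^{-1/2})$. This proves the claim.

We may also sum over diagrams. Their number grows polynomially with $|\Gamma|$, and $\sum_v(j_v-1)=k-1$. So the weights $M_*^{1-k}w(\Gamma)$ have uniformly small tails at fixed $K$.

**Marked arrows measure time.** For $k=1$ the diagrams are chains, and the weights (26) sum to 1. Thus 0 is settled with probability tending to 1. The same argument describes the depths $d'_0,\dots,d'_n$ at which its path enters successive patches. In total variation, $n=n(0)$ becomes geometric with $E(n+1)=K$, and the $d'_i$ become independent copies of the depth $d'$ for $(J',\kappa)$.

Put $T'=E(d'+1)$. We have $d+1=\sum_i(d'_i+1)$, and (22) gives $\|d'+1\|_2\lesssim T'$ and $\|d+1\|_2\lesssim KT'$. It follows that $T_*/KT'\to1$. In the independent model the sum differs from $(n+1)T'$ by $O(K^{1/2}T')$ in $L^2$.

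Let $\mathrm{err}(x)=\min\{1,|d(x)/T_*-n(x)/K|\}$ for settled $x$, and $\mathrm{err}(x)=1$ otherwise. Then $\limsup_q\|\mathrm{err}(0)\|_2\lesssim K^{-1/2}$. We may therefore restrict $\mathcal M$ to settled cells and replace $d/T_*$ by $n/K$. By translation invariance and (19), the error is

$$\lesssim E\big[\mathrm{err}(0)\,(\sigma_\gamma/M_*)^{k-1}\big]\lesssim K^{-1/2}+o(1).$$

**Summing the diagrams.** For a set $I$ of labels define

$$V_I(n)=M_*^{1-|I|}\sum_\Gamma w(\Gamma)\prod_{i\in I}f_i\big((n+n_i)/K\big),$$

where $n_i$ is the depth in $\Gamma$ of the node labelled $i$. We have shown that $\mathcal M=V_{\{1,\dots,k\}}(0)+O(K^{-1/2})+o(1)$.

Let the root node carry the labels $I_0$, and let its $l\ge0$ subtrees carry the labels $I_1,\dots,I_l$. Then

$$V_I(n)=\sum K^{l-1}M_*^{1-|I_0|-l}\beta_{|I_0|+l}\prod_{i\in I_0}f_i(n/K)\prod_{a=1}^l(1-K^{-1})V_{I_a}(n+1).$$

The term with $I_0=\emptyset$, $l=1$ is $(1-K^{-1})V_I(n+1)$. Every other coefficient is $O(K^{1-l-2|I_0|})$. Only the cases $|I_0|=1$, $l=0$ and $I_0=\emptyset$, $l=2$ are larger than $K^{-2}$.

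Put $\theta=K^2\beta_2/M_*\lesssim1$. Iterating in $n$ and using induction on $|I|$ gives $V_I(n)=v_I(n/K)+O(1/K)$, where

$$v_{\{i\}}(t)=\int_0^\infty e^{-t'}f_i(t+t')\,dt',\qquad v_I(t)=\theta\int_0^\infty e^{-t'}\sum_{\{I_1,I_2\}}(v_{I_1}v_{I_2})(t+t')\,dt' .\tag{27}$$

The last sum runs over the splittings of $I$ into two nonempty parts.

For $k=2$ and $f_1=f_2=1$, Eq. (27) gives $\theta$, while $\mathcal M=1$ by (5). Hence $\theta=1+O(K^{-1/2})+o(1)$. With $\theta=1$, (27) is the expansion of (6) in powers of $f$. Letting $q\to0$ and then $K\to\infty$, we obtain

$$\mathcal M\to\mathbf N\Big[\prod_i\int f_iZ_t\,dt\Big].$$

Now take $f_1=1$. The moments of $\mu$ under the probability law $[\![M_0\,\cdot\,]\!]$ converge to those of $Z_t\,dt$ under $\mathbf N[m\,\cdot\,]$. Under the latter law $m$ is a squared standard Gaussian, so the moments determine the law. Thus $\mu$ converges in distribution. Dividing by $|\mu|$ proves (8) for every bounded, $\mathbf N$-almost everywhere continuous function of $\mu$ alone that vanishes for small $|\mu|$.

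*Convergence of the Duration:* An event might still be prolonged by a thin branch that carries almost no moment. We exclude this with a lower bound on mass, as is done in higher dimensions in [14].

Put $\alpha=1/60$. For $\lambda\ge4$ let $h=\lceil\lambda^{-\alpha}T_*\rceil$ and $y=M_*/\lambda$. When $d\ge h-1$, let $S=\{\gamma_0,\dots,\gamma_{h-1}\}$, and let $\sigma$ be the size of the subtree rooted at $\gamma_{h-1}$. This is the number of cells attached to $S$ in the forest wired at $\gamma$. We claim that

$$P(d\ge h-1,\ \sigma\le y)\lesssim\lambda^{-2}.\tag{28}$$

Since $\sigma\ge h$, we may assume $h\le y$, which implies $\lambda^{1-\alpha}\le1/q$. Mark arrows with $\kappa=\lambda^{2/3}q$. Then $\kappa\le q^{1/4}$, so $\ln(1/\kappa)\asymp L$, where $L=\ln(1/q)$.

Let $\sigma'$ be the number of cells attached to $S$ in the forest of $(J',\kappa)$ wired at $\gamma$. By monotonicity $\sigma'\le\sigma$. Below, $\Psi$ and $\sigma_\eta$ refer to $(J',\kappa)$.

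**The mean of $\sigma'$ is large.** We have $\sum_{a\in S}e_\gamma(a)\ge\mathrm{Cap}(\gamma)-\mathrm{Cap}(\gamma\setminus S)$. The right side is the sum of the last $h$ capacity increments of the reversed path. By (24) it is at least $h^3q^2/\hat\Theta^2$, where $\hat\Theta$ is the accumulated hazard of the reversed path.

By the moment bounds above, $\hat\Theta\le\lambda^\alpha$ and $\Psi(\gamma)\le\lambda^\alpha/(qL)$ except with probability $O(\lambda^{-2})$. Fix such a $\gamma$. Extra killing only increases escape probabilities, so (13) and (7) give

$$\bar\sigma:=E[\sigma'|\gamma]\gtrsim\frac{\lambda^{-5\alpha}}{\kappa qL}\asymp\lambda^{1/4}y .$$

**Small values of $\sigma'$ are rare.** We use a size-bias coupling, as in [24]. Condition on a cell attaching to $S$ by a branch $\eta$. The rest of the forest is then wired at $\gamma\cup\eta$. Build on the same stacks the forests wired at $\gamma$ alone and at $\eta$ alone. By monotonicity, $\sigma'\le\sigma''+\sigma_\eta$, where $\sigma''$ has the unconditioned law of $\sigma'$.

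Write $P_j=P(\sigma'\le jy\,|\,\gamma)$. Summing over the cell and its branch gives

$$(j+1)\,y\,P_{j+1}\ge E[\sigma';\ \sigma'\le(j+1)y\,|\,\gamma]\ge\bar\sigma P_j-R,$$

where $R$ is the sum of $P(\sigma_\eta>y)$ over cells and branches, weighted by their probabilities. We have $M_\kappa\asymp\lambda^{-1/3}y$. Equations (21) and (20), with $k=7$, give

$$R\lesssim(M_\kappa/y)^7\,\Psi(\gamma)/\kappa\lesssim\lambda^{6\alpha-7/3}\,\bar\sigma\le\lambda^{-2}\bar\sigma .$$

Thus $P_j\lesssim(j+1)\lambda^{-1/4}P_{j+1}+\lambda^{-2}$. Eight iterations prove (28).

**There are few thin branches.** Let $\delta\le1/4$ be a power of $1/2$. Call an event *exceptional* if it has a subtree with at most $\delta M_*$ cells whose longest descending path has more than $T_*\sum_\lambda\lambda^{-\alpha}=C\delta^\alpha T_*$ cells. The sum runs over $\lambda=1/\delta,2/\delta,4/\delta,\dots$

Sort the cells of this path into classes, according to the interval $(M_*/2\lambda,M_*/\lambda]$ that contains the size of their subtree. The classes are consecutive stretches, and for some $\lambda$ the class has at least $h$ cells. The subtree of its deepest cell has more than $M_*/2\lambda$ cells. Each of these, taken as the origin, satisfies the event in (28). Therefore

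$$M_*\,[\![\mathbf 1_{\text{exceptional}}]\!]\lesssim\sum_\lambda\lambda\cdot\lambda^{-2}\lesssim\delta .\tag{29}$$

Define $D_\delta(\mu)=\inf\{t\ge0:\mu(t,\infty)\le\delta\}$. All subtrees beyond this time have at most $\delta M_*$ cells. So an event that is not exceptional has

$$0\le T/T_*-D_\delta(\mu)\le C\delta^\alpha+2/T_* .$$

The functional $D_\delta$ is $\mathbf N$-almost everywhere continuous, because $Z>0$ on $(0,\zeta)$, and it increases to $\zeta$ as $\delta\to0$. The previous section therefore proves (8) with $D_\delta$ in place of the duration.

Events with $|\mu|>\delta_0$ or $T/T_*>\delta_0$ have frequency $O(1/M_*)$, by $[\![M_0]\!]=1$ and by (29) with one fixed small $\delta$. Restoring the true duration thus changes the left side of (8) by $O(\delta^\alpha)+o(1)$. Letting $\delta\to0$ completes the proof of the Theorem.

*Scaling Functions and Asymmetry:* The limiting laws of moment and duration have no atoms, so (8) applies to bins. It also applies to the unbounded observable $\mu(f)$, because $M_*[\![|\mu|^2]\!]=1$. It remains to evaluate the profiles under $\mathbf N$, where we recover the formulas known from mean field theory [4,5].

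Taking $f=\lambda$ in (6), and then linearizing about this constant, gives

$$\mathbf N[1-e^{-\lambda m}]=\sqrt{1+2\lambda}-1,\qquad\mathbf N[Z_te^{-\lambda m}]=e^{-t\sqrt{1+2\lambda}} .$$

The corresponding densities in $m$ are $(2\pi m^3)^{-1/2}e^{-m/2}$ and $t\,(2\pi m^3)^{-1/2}e^{-m/2-t^2/2m}$. The first is the Gutenberg–Richter law with $\beta=1/2$ and its cutoff. Their ratio is Eq. (9).

For durations, $\mathbf N[\zeta>t]=Q(t)=2/(e^t-1)$. The Markov property gives, for $t<D$,

$$\mathbf N[Z_t;\ \zeta\le D]=\frac{Q'(D)}{Q'(D-t)}=\frac{\sinh^2((D-t)/2)}{\sinh^2(D/2)} .$$

Differentiating in $D$ and dividing by $-Q'(D)$ gives Eq. (10).

The measure $\mathbf N$ is invariant under $t\to\zeta-t$, as is the excursion measure of any one-dimensional diffusion. Hence every skewness observable covered by (8) averages to zero in the limit. For this fault, going beyond mean field theory changes the scales by logarithms and leaves the limiting profile symmetric. An asymmetry that persists for large events, if the observations in [1] reflect one, requires an ingredient that this model lacks.

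The result has three limitations. First, it concerns events whose moment or duration is a fixed, arbitrarily small, fraction of the cutoff. Second, it gives no rate of convergence, so it leaves room for a slowly decaying skew like the perturbative one of [9]. Third, it relies on equal stress drops. For random slip increments, different powers of the logarithm are predicted [3], and a proof of the profiles in that case remains open.
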